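# Extreme events in the MLC circuit: exact onset, global mechanism and limit laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pal and Ghosh found numerically that the variant Murali–Lakshmanan–Chua (MLC) circuit produces six-sigma events just below the forcing amplitude $f\approx0.131451$. For the same circuit parameters and driving frequency, we derive this threshold $f_c$ from elementary functions. We prove that at $f_c$ a saddle-node orbit attracts every trajectory except one repelling orbit. Slightly below $f_c$, all these trajectories have recurrent events whose height, in standard deviations, is of exact order $(f_c-f)^{-1/4}$. The bursts are phase slips, and every cycle lasts $C(f_c-f)^{-1/2}+O(1)$, where $C\approx23.864$. As $f\uparrow f_c$, the threshold excesses converge to the generalized Pareto law of shape $+1$. The intervals between events are bounded, which excludes a Fréchet law.

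## I. Introduction

Rare, large excursions occur in oceans, lasers, power grids and electronic circuits. In nonlinear dynamics they are called *extreme events* (EEs) when they exceed the mean peak by several standard deviations [1]. Pomeau–Manneville (PM) intermittency [2] is one of the known routes to them [1,3].

The local theory of this route, including the exponent $-1/2$ for the laminar time, is classical [2]. Global results are available when the unstable set of a saddle-node is assumed to return to it [4,5]. For unimodal maps, Homburg and Young proved burst-frequency asymptotics and the concentration of invariant measures on the saddle-node orbit [6]. For a given differential equation with no small parameter, the main difficulty is to prove that the return happens.

The variant MLC circuit [7] can be solved in each linear zone separately [8]. Pal and Ghosh [9] observed EEs in it and attributed them to PM intermittency. They fitted a generalized Pareto distribution (GPD) to the excesses, and a generalized extreme value (GEV) distribution of positive shape to the inter-extreme-spike-intervals (IESIs). Their evidence consists of simulations from one initial condition, and we know of no later proof.

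Here we prove the global return at their parameter values. From it we obtain EEs of every order, for all initial conditions but one, together with their limit laws. The tools are Prüfer angles, Sturm comparison, the reduction theorem [5] and the Brouwer–Franks lemma [10,11]. No simulation is used. The decimals that we compute are evaluations of displayed elementary formulas.

## II. Model Description

The circuit is
$$\dot x=f\sin\omega t-x-y-g(x),\qquad \dot y=\beta x,\tag{1}$$
where $g(x)=bx+(a-b)\operatorname{sat}x$ and $\operatorname{sat}x=\max(-1,\min(1,x))$. As in [9],
$$a=-1.121,\qquad b=-0.6047,\qquad\beta=0.05,\qquad\omega=0.265 .$$
Put $T=2\pi/\omega$, $s=\omega t+\text{const}$, $Y=\omega y/\beta$ and $z=(Y,x)$. Then
$$Y'=x,\qquad x'=\operatorname{Im}(\hat he^{is})-F(x)-kY,\qquad F(x)=c_2x-\kappa\operatorname{sat}x,\tag{2}$$
with $h=|\hat h|=f/\omega$ and
$$c_1=\tfrac{1+a}{\omega}=-0.456604,\quad c_2=\tfrac{1+b}{\omega}=1.491698,\quad \kappa=c_2-c_1,\quad k=\tfrac{\beta}{\omega^2}=0.711997 .$$
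Equivalently, $x''+F'(x)x'+kx=E$, where $E=\operatorname{Re}(\hat he^{is})$.

The slope $F'$ is $c_1$ in the inner zone $|x|<1$ and $c_2$ in the outer zones. The corresponding exponents are $\sigma_j\pm i\nu_j$, with $\sigma_j=-c_j/2$, $\nu_1=0.812327$ and $\nu_2=0.394596$. We write $Z_j=k-1+ic_j$.

If $z(s)$ solves (2), so does $-z(s+\pi)$. The dynamics is therefore given by the orientation-preserving homeomorphism
$$P:z(0)\mapsto-z(\pi).$$
Its fixed points are the *antiperiodic* solutions, those with $z(s+\pi)=-z(s)$. For $h<|Z_1|=0.5398$, one of them stays in the inner zone. We call it $z_0$; its $x$-component is $x_0=\operatorname{Re}(\hat he^{is}/Z_1)$. It is a repelling focus, since $\sigma_1>0$.

***Categorization of extremes:*** Let $m$ and $\mu$ be the mean and standard deviation of the local maxima of $x$ in a record. A maximum above $H_{th}=m+d\mu$ is an EE of order $d$; Ref. [9] takes $d=6$. Statistical statements below refer to all sufficiently long records, so no ergodicity is assumed. By symmetry they also hold for minima, with threshold $m-d\mu$.

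***Relative rotation:*** The difference $(V,u)$ of two solutions satisfies
$$V'=u,\qquad u'=-c(s)u-kV,$$
where $c(s)\in[c_1,c_2]$ is a difference quotient of $F$. Writing $(V,u)=r(\sin\vartheta,\cos\vartheta)$ gives
$$\vartheta'=\cos^2\vartheta+c\sin\vartheta\cos\vartheta+k\sin^2\vartheta>0 .\tag{3}$$
The quarter-turn from $V=0$ to $u=0$ is fastest for $c=c_2$. It takes at least $\nu_2^{-1}\arctan(\nu_2/|\sigma_2|)>1.23$. The next quarter-turn is fastest for $c=c_1$, and takes at least $\nu_1^{-1}\arctan(\nu_1/\sigma_1)>1.59$. In the same way,
$$\text{every half-turn takes longer than }2.82.\tag{4}$$

## III. Genesis of extreme events

**Theorem.** There are constants $f_c\approx0.1314506$ and $C\approx23.864$, given by (13) and (14), and constants $\varepsilon_0,d_-,d_+>0$, such that the following holds for every solution of (1) other than $z_0$.

1. If $f_c\le f<f_c+\varepsilon_0$, the solution converges to a $T$-periodic orbit. At $f=f_c$ all these solutions have the same limit, a nondegenerate saddle-node orbit.

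2. If $0<\varepsilon=f_c-f<\varepsilon_0$, then after a transient the solution runs through cycles. Each consists of a laminar phase and a burst of bounded duration, and contains one phase slip about $z_0$. Every cycle lasts $C\varepsilon^{-1/2}+O(1)$. The largest Lyapunov exponent is at most $O(\varepsilon^{1/2})$.

3. The highest maximum $X$ of each cycle satisfies
$$d_-\varepsilon^{-1/4}\le\frac{X-m}{\mu}\le d_+\varepsilon^{-1/4}.$$
Thus, for $0<\varepsilon<\varepsilon_0$, every cycle contains an EE of order $d$ if $\varepsilon<(d_-/d)^4$, and no cycle does if $\varepsilon>(d_+/d)^4$.

4. Fix $d>0$ and let $\varepsilon\downarrow0$. The fraction of maxima that are EEs is of exact order $\varepsilon^{1/4}$. For each $\zeta\ge0$, the fraction of EEs whose excess over $H_{th}$ is greater than $\zeta d\mu$ tends to $1/(1+\zeta)$. This is the GPD with shape $1$ and scale $d\mu$.

5. In the same limit, one IESI per cycle equals $C\varepsilon^{-1/2}+O(\varepsilon^{-1/4})$, and all the others are $O(\varepsilon^{-1/4})$. A fraction tending to one equal $T+o(1)$.

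The constants do not depend on the solution.

***The threshold:*** For $0<\tau<\pi$, put $L=\pi-\tau$, $\Sigma=\sigma_1L+\sigma_2\tau$ and
$$D(\tau)=\cosh\Sigma+\cos\nu_1L\cos\nu_2\tau-\frac{k-\sigma_1\sigma_2}{\nu_1\nu_2}\sin\nu_1L\sin\nu_2\tau .\tag{5}$$
Appendix A proves the following statement.

**Proposition 1.** The function $D$ has two zeros, the larger being $\tau_*=1.50947\pm10^{-5}$. For $0<f<f_c$, the only fixed point of $P$ is $z_0$. At $f_c$ there is exactly one more, $z_*$. It is a nondegenerate saddle-node, generically unfolded by $f$.

Choose the origin of $s$ so that $x_*>1$ on $(0,\tau_*)$ and $|x_*|<1$ on $(\tau_*,\pi)$. Then $\hat h=-0.4600+0.1857i$. The multipliers are $1$ and $0.222$, and the strong stable direction is $(1,-2.48)$. The function $x_*$ has one nondegenerate extremum per half-period. The height of this extremum has nonzero derivative in the centre direction.

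## IV. Mechanism behind the genesis of extreme events

In this section $f=f_c$ unless stated otherwise, $\tau=\tau_*$ and $L=1.6321$. The linear solution is $x_0=A_0\sin(s+0.1790)$, with $A_0=0.9189$. We show that no trajectory can keep losing or keep gaining phase. Planar topology then forces convergence to $z_*$.

### A. A trapping annulus

Let $G(t)=e^{\sigma_2t}\sin(\nu_2t)/\nu_2$. Let $z_2(s)$ be the periodic solution of (2) with the saturation term deleted. Define the compact convex set
$$N(s)=\Big\{z_2(s)+\kappa\int_0^\infty(G,G')(t)\,q(t)\,dt:\ |q|\le1.001\Big\},\qquad N=N(0).$$
Since $|\operatorname{sat}x|\le1$, variation of constants shows that every solution enters $N(s)$ and stays there. Solutions that are bounded in the past lie in its interior.

We have
$$\kappa\int_0^\infty|G'|=\frac{2\kappa\max G}{1-e^{\sigma_2\pi/\nu_2}}=1.8456,\qquad \hat h/Z_2=0.1774+0.2741i.$$
Hence
$$|x|<2.18\ \text{ on every }N(s),\qquad x<2.025\ \text{ on }N.\tag{6}$$

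Let $\Lambda$ be the set of states $z(0)$ whose solution satisfies $|x(s)|\le1$ for all $s\le\tau$. Such solutions obey the inner linear equation. So $\Lambda$ is a compact convex neighbourhood of $z_0$, contained in the interior of $N$, and $P^{-1}\Lambda\subset\Lambda$. Every orbit other than $z_0$ leaves $\Lambda$. It therefore enters the forward invariant annulus
$$\mathcal A=N\setminus\Lambda .$$

Let $\Theta$ be the angle (3) of $z-z_0$, and use it as the angular coordinate on the universal cover of $\mathbb R^2\setminus\{z_0\}$. Let $\tilde P$ be the lift of $P$ that changes this coordinate by $\Theta(\pi)-\Theta(0)-\pi$. A *phase slip* is a loss of $2\pi$ in this coordinate.

By (4), the antiperiodic difference $z_*-z_0$ makes exactly one half-turn in time $\pi$. Thus $\tilde P$ fixes all the lifts $\tilde z_*+2\pi j$ of $z_*$.

### B. A barrier against losing phase

Appendix B shows that $\Lambda$ contains a point $p$ with $p-z_*=(1.261,-0.836)$. Here $(V,u)$ and $\vartheta$ refer to $z-z_*$. Let $\vartheta_p\in(\pi/2,\pi)$ be the angle of $p$, and let $W$ be the closed wedge $0\le\vartheta\le\vartheta_p$ with vertex $z_*$.

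**Lemma 2.**

(a) If $z\in(z_*,p]$, then $P^{-1}z\notin W$.

(b) If $z=z_*+(0,u_0)$ with $0<u_0<1.025$, then $P^{-1}z$ lies in $\{V<0,\ u>0\}$.

*Proof.* We follow the solution backward from $s=0$. The angle of $P^{-1}z-z_*$ is $\vartheta(-\pi)+\pi$.

(a) On $[-L,0]$ the solutions through $z_*$ and $p$ stay in the inner zone. So do their convex combinations, and therefore $c=c_1$ there. This linear flow carries $u/V=-0.663$ at $s=0$ to $u/V=0.666$ at $s=-L$, with $\vartheta(-L)\in(0,\pi/2)$.

By (3), the further backward time needed to reach $\vartheta_p-\pi$ is at least
$$\frac1{\nu_2}\arctan\frac{\nu_2}{0.67+|\sigma_2|}+\frac1{\nu_1}\arctan\frac{\nu_1}{0.67+\sigma_1}>0.68+0.90>\tau .$$
Hence $\vartheta(-\pi)+\pi\in(\vartheta_p,3\pi/2)$.

(b) Let bars denote the solution with $u_0=1.025$. Appendix B gives
$$(\bar V,\bar u)(-L)=(-1.910,\ 0.275).\tag{7}$$
By (3) and (4), $\bar\vartheta\in(-\pi/2,0)$ on $[-L,0)$.

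We claim that $\vartheta\le\bar\vartheta$ on $[-L,0]$. Applying (4) to the difference of the two solutions gives $\bar V<V$ on $[-L,0)$. Consequently $0<u<\bar u$ near any time at which $\vartheta=\bar\vartheta$. The same is true near $s=0$.

Since $|x_*|\le1$ on this interval, for $u>0$ we have
$$c=c_1+\kappa\,(x_*+u-1)_+/u,$$
which is nondecreasing in $u$. Thus $c\le\bar c$ near such times. As $\sin\vartheta\cos\vartheta\le0$ there, comparison in (3) proves the claim.

On $[-\pi,-L]$ we have $x_*\le-1$. While $\vartheta\in(-\pi/2,0)$, the speed (3) is at least its value for $c=c_2$. While $\vartheta\in(-\pi,-\pi/2)$, we have $x<x_*\le-1$, so $c=c_2$ exactly.

Now compare with $-(G,G')(s+\pi)$, which solves the equation with $c\equiv c_2$ and has angle $-\pi$ at $s=-\pi$. At $s=-L$ its ratio $u/|V|$ is
$$-G'(\tau)/G(\tau)=0.1636,$$
whereas the ratio in (7) is $0.144$. Hence $\vartheta(-\pi)<-\pi$. Three quarter-turns take longer than $\pi$, so also $\vartheta(-\pi)>-3\pi/2$. ∎

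Let $\gamma$ be the part in $\mathcal A$ of $[z_*,p]\cup\{V=0,\ u\ge0\}$. By convexity of $N$ and $\Lambda$, it is a single arc across the annulus. Its lift $\tilde\gamma$ through $\tilde z_*$ divides $\tilde{\mathcal A}$ into two components. Let $R$ be the one on the side of the wedge. This is the side on which $\Theta$ is unbounded above, as one sees along the ray $V=0$, $u>0$.

**Lemma 3.** $\tilde P(R)\subset R$.

*Proof.* For $z\in[z_*,p]$, we have $P^{-1}z\in\Lambda$ exactly when $|x(s)|\le1$ for all $s\le-L$. This is a convex condition on $z(-L)$, and $z(-L)$ depends affinely on $z$. The condition therefore holds on a subsegment ending at $p$.

By (6) and Lemma 2(b), the preimage of the other part of $\gamma$ lies in $x>1$, and so misses $\Lambda$. It follows that $P^{-1}\gamma\setminus\Lambda$ is a single arc through $z_*$. By Lemma 2, this arc meets $W$ only at $z_*$.

Prolong $\gamma$ to infinity along $V=0$, so that it cuts $\mathbb R^2\setminus\Lambda$. Apart from $\tilde z_*$, the lifted arc stays on the side of this cut opposite to $R$. Hence $\tilde P(R)$ misses $\tilde\gamma$. The set $\tilde P(R)$ is connected, lies in $\tilde{\mathcal A}$, and contains points with arbitrarily large $\Theta$. So it lies in $R$. ∎

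### C. A barrier against gaining phase

Let $[s_1,s_1+1.6]$ be centred at a minimum of $x_0$. On this interval $x_0\le-A_0\cos0.8<-0.64$. For a solution in $N(s)$ with $x>x_0$, the difference quotient of $F$ between $x$ and $x_0$ satisfies, by (6),
$$c\le c_1+\kappa\,\frac{2.18-1}{2.18+0.64}<0.36 .$$
With $c=0.36$, the quarter-turn from $\Theta=0$ to $\pi/2$ takes $1.64$, which exceeds the length of the interval. The next quarter-turn takes more than $1.59$. Since $1.6+1.59>\pi$,
$$\Theta(s_1)\le2\pi j\quad\Longrightarrow\quad\Theta(s_1+\pi)-\pi<2\pi j\qquad(j\in\mathbb Z).\tag{8}$$
By the symmetry of (2), this implication can be iterated.

### D. Global attraction and reinjection

We use two published results.

*Brouwer–Franks lemma* ([10]; [11, Proposition 2.2]). If an orientation-preserving homeomorphism of the plane has a nonwandering point that is not fixed, then some simple closed curve has fixed-point index $1$.

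*Reduction theorem* [5]. Consider a smooth family of planar diffeomorphisms near a fixed point with multipliers $1$ and $\lambda_2\in(0,1)$. In local coordinates of any prescribed finite smoothness, it takes the form
$$\xi\mapsto\xi+v(\xi,\varepsilon),\qquad\eta\mapsto\ell(\xi,\eta,\varepsilon)\,\eta,\qquad \ell(0,0,0)=\lambda_2 .\tag{9}$$

We apply the reduction theorem at a time when $x_*=0$. The half-period map is analytic there, because $x_*$ crosses $\pm1$ transversally. The flow carries these coordinates to $C^1$ coordinates at $s=0$. By Proposition 1 we may take
$$v=\alpha_0\varepsilon+\xi^2+\dots,\qquad \alpha_0>0.$$
We work in a small box $|\xi|,|\eta|\le r_0$, in which $|\ell|<1/2$.

**Proposition 4.** At $f=f_c$, every orbit other than $z_0$ converges to $z_*$. Every orbit on the outgoing branch $\{\eta=0,\ \xi>0\}$ converges from the side $\xi<0$.

*Proof.* Lemma 3 bounds each lifted orbit in $\tilde{\mathcal A}$ from below, and (8) bounds it from above. The only fixed points of $\tilde P$ are the lifts of $z_*$, and each has index $0$. By the Brouwer–Franks lemma, every nonwandering point is fixed. A bounded orbit whose limit set consists of isolated fixed points converges. This proves the first statement.

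Now take a point $\tilde w$ on the branch leaving $\tilde z_*$. It lies in $\tilde{\mathcal A}$, and its orbit converges to some $\tilde z_*+2\pi j$.

By (8), the value $\Theta(s_1)$ for $z_*$ is not a multiple of $2\pi$. Applying (8) to nearby points gives $j\le0$. Moreover, $\tilde z_*$ is an interior point of $R-2\pi$, so Lemma 3 gives $j\ge-1$.

Suppose that the orbit converges along the strong stable manifold $\xi=0$.

- If $j=-1$, it approaches $z_*$ inside $W$. This is impossible, because $W$ contains neither of the directions $\pm(1,-2.48)$.
- If $j=0$, write $\tilde w=(\xi_0,0)$ and $\tilde P^n\tilde w=(0,\eta_0)$. Let $\xi_{-l}\downarrow0$ be the backward orbit of $\xi_0$. The points $(\xi_{-l},\eta_0)$ tend to $\tilde P^n\tilde w$, and their $l$-th iterates tend to $\tilde w$. Then $\tilde w$ is nonwandering, which is again impossible.

An orbit with $\xi>0$ leaves the box, so the convergence is from $\xi<0$. ∎

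Take a compact fundamental segment of the outgoing branch. By Proposition 4 and compactness, it has a neighbourhood $O$, and there are $n_0$ and $r_1>0$, such that
$$P^{n_0}(O)\subset\{-r_0\le\xi\le-r_1,\ |\eta|\le r_0\}\quad\text{for all small }|\varepsilon|.\tag{10}$$

For $f$ near $f_c$, all orbits other than $z_0$ eventually stay in one compact subset of the punctured plane. By Proposition 4 and compactness, they all visit any prescribed neighbourhood of $z_*$ once $|\varepsilon|$ is small enough.

If $\varepsilon<0$, such an orbit either converges to one of the two fixed points of (9) or passes through $O$. In the second case, (10) sends it into the basin of the node. This proves part 1 of the Theorem.

If $\varepsilon>0$, then $v>0$. The orbit crosses the box slowly, reaches $O$, and is reinjected by (10), indefinitely. These passages are the laminar phases and the bursts.

Finally, the integer $j$ above is locally constant on the connected outgoing branch. If it were $0$, then $\tilde P$ would have a bounded orbit for small $\varepsilon>0$. But $\tilde P$ has no fixed point then, contrary to the Brouwer–Franks lemma. So $j=-1$, and each cycle contains exactly one phase slip.

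## V. Statistical analysis of extreme events

***Duration of a cycle:*** After an affine change of $\xi$ that is $O(\varepsilon)$-close to the identity,
$$v=\delta^2+\xi^2+b_3\xi^3+O(\xi^4),\qquad\delta^2=\alpha_0\varepsilon+O(\varepsilon^2).$$
Here $v_\xi^2=O(v)$. One step of (9) therefore increases $\int d\xi/v$ by $1-v_\xi/2+O(v)$, and increases $\log v$ by $v_\xi+O(v)$. The sum of $v$ over a passage is bounded. Thus
$$n=\int_{\xi_0}^{\xi_n}\frac{d\xi}{v}+\frac12\log\frac{v(\xi_n)}{v(\xi_0)}+O(1).\tag{11}$$

By (10), both ends of a passage are bounded away from $\xi=0$. We also have
$$\frac1v=\frac1{\delta^2+\xi^2}-\frac{b_3\xi^3}{(\delta^2+\xi^2)^2}+O(1),$$
and the middle term is odd. So a passage has $\pi/\delta+O(1)$ steps, each of duration $\pi/\omega$. This gives the cycle length in part 2, with $C=\pi^2/(\omega\sqrt{\alpha_0})$.

The same expansion shows that
$$\prod_{l<n}\big(1+v_\xi(\xi_l)\big)=O\big(v(\xi_n)/v(\xi_0)\big)=O(1).$$
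The derivative of (9) is triangular and contracts $\eta$, and bursts have bounded duration. Tangent vectors therefore grow by at most a bounded factor per cycle. This completes part 2.

***Height of the events:*** Let $M=\max x_*$. Every second laminar step contains one maximum. By Proposition 1 its height is
$$X=M+m_1\xi+O(\xi^2+|\eta|+\varepsilon),\qquad m_1\ne0 .$$
A burst contains a bounded number of maxima, by Lemma 5(b) in Appendix A, and their heights are bounded.

Over one passage,
$$\sum\xi_n^2=O(1),\qquad\sum|\eta_n|=O(1),\qquad\sum|\xi_n|=O(|\log\varepsilon|).$$
Over one cycle, therefore, $\sum(X-M)^2=O(1)$ and $\sum|X-M|=O(|\log\varepsilon|)$.

Each cycle also contains a maximum that exceeds $M$ by a fixed amount. If $m_1>0$, take one near the exit from the box. If $m_1<0$, take one at step $n_1$ or $n_1+1$ after reinjection, with $n_1$ large and fixed. There $-\xi\ge\text{const}/n_1$, while $|\eta|\le2^{-n_1}r_0$.

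The number of maxima in a cycle is of order $\varepsilon^{-1/2}$. Hence
$$\mu\asymp\varepsilon^{1/4},\qquad m-M=O(\varepsilon^{1/2}|\log\varepsilon|)=o(\mu).$$
This proves part 3.

***Threshold excess values:*** Let $\delta\ll r\ll1$. By (11), a passage spends $(1+o(1))/r$ steps in each of the regions $\xi<-r$ and $\xi>r$.

Discard the burst and the first $O(|\log\varepsilon|)$ laminar steps, after which $|\eta|\le\varepsilon$. A remaining maximum exceeds $m+(1+\zeta)d\mu$ exactly when
$$m_1\xi>(1+o(1))(1+\zeta)d\mu .$$
Since $\delta\ll\mu\ll1$, the number of such maxima per cycle is
$$(1+o(1))\,\frac{|m_1|}{2(1+\zeta)d\mu}\asymp\varepsilon^{-1/4}.$$
The discarded steps are negligible in comparison. The case $\zeta=0$ gives the frequency of EEs, and the ratio of the two counts tends to $1/(1+\zeta)$. This proves part 4.

***Inter-extreme-spike-intervals:*** The same count shows that each burst is accompanied by EEs, and that every EE lies within $O(\varepsilon^{-1/4})$ steps of a burst. This leaves one long gap per cycle. All but a vanishing fraction of the EEs are consecutive maxima with $|\xi|+|\eta|=o(1)$, and these are $T+o(1)$ apart. This proves part 5 and the Theorem. ∎

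***Comparison with the published fits:*** The table compares the leading term of the cycle length, which has no fitted parameter, with the IESI location parameters reported in [9].

| $f$ | $23.864\,(0.1314506-f)^{-1/2}$ | Ref. [9] |
|---|---|---|
| 0.131393 | 3144 | 3150.8 |
| 0.131400 | 3355 | 3363.5 |
| 0.131414 | 3945 | 3956.2 |
| 0.131417 | 4117 | 4121.1 |

Each difference is less than one forcing period, $T\approx23.7$.

Two of the fitted laws in [9] do not persist at onset. The IESIs are bounded, so they cannot have the unbounded tail of a GEV law with positive shape. The GPD shapes fitted there lie between $-2$ and $-1.2$, whereas the limiting shape is $+1$. A negative fitted shape at fixed $\varepsilon$ is compatible with this limit, because the peaks are bounded.

## VI. Conclusions

At the parameter values of [9], the MLC circuit loses entrainment through a saddle-node that attracts everything except the linear repeller. Just below $f_c$, every other trajectory slips almost periodically, and EEs of arbitrarily high order appear as $f\uparrow f_c$. The repeller is then the only $T$-periodic solution, so the events cannot be organized by the stable manifold of a $T$-periodic orbit.

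The constants $\varepsilon_0$ and $d_\pm$ come from compactness and are not explicit. The Theorem therefore does not certify a particular sample value such as $f=0.1314$, and the table is a consistency check. We also leave open whether the motion is weakly chaotic or lies on an invariant torus. Part 2 shows that any positive Lyapunov exponent tends to zero at onset.

## VII. Appendix

### A. Antiperiodic solutions and their Floquet multipliers

A *sinusoid* means a function $S=\operatorname{Re}(\hat Se^{is})$. For a measurable $c(s)\in[c_1,c_2]$, put
$$\mathcal Lw=(w'+cw)'+kw.$$
If $x''+cx'+kx=E$, then $\mathcal Lx'=E'$.

**Lemma 5.** Let $\mathcal Lw=S$ be a sinusoid.

(a) Let $c$ be $\pi$-periodic, and let $w$ be antiperiodic with zeros $t_1<t_2<t_1+\pi$. Suppose that each of the intervals $[t_1,t_2]$ and $[t_2,t_1+\pi]$ either has length at most $2.82$ or carries a constant $c$. Then $w\equiv S\equiv0$.

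(b) Let $S\not\equiv0$. On an interval of length at most $2.82$ where $S$ does not change sign, $w$ has at most two zeros.

*Proof.* Consider the adjoint equation $\psi''-c\psi'+k\psi=0$. By (4) and time reversal, the zeros of a nontrivial solution are more than $2.82$ apart. For constant $c$ they are more than $\pi$ apart.

(a) Consider the continuous antiperiodic functions $\psi$ that solve the adjoint equation on each of the two intervals. They form a plane, parametrized by $\psi(t_1)$ and $\psi(t_2)$. Each nonzero one has exactly one zero per half-period.

Choose a nonzero $\psi$ that vanishes at a zero of $S$. Then $\psi S$ has one sign. Integration by parts over a half-period gives
$$\int\psi S=\sum\big[\psi(w'+cw)-\psi'w\big]=0 .$$
Hence $S\equiv0$. One of the two intervals has length at most $\pi/2$, so (4) gives $w\equiv0$.

(b) Given three zeros, apply the same identity to the positive piecewise adjoint solution with values $0,1,0$ at those zeros. ∎

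**Lemma 6.** Let $c$ be $\pi$-periodic and $h\le1/2$. Let $x$ be an antiperiodic solution of $x''+cx'+kx=E$ with maximum $M\ge1$. Then $x$ has exactly one critical point per half-period, and it is nondegenerate.

*Proof.* We have $|x''|\le c_2|x'|+h+kM$. Within distance $t=0.33$ of the maximum point $s_M$, this gives
$$x\ge M-(h+kM)\frac{e^{c_2t}-1-c_2t}{c_2^2}\ge M-0.065(h+kM)>0.9>h/k .$$
Every critical point in this range has $x''=E-kx<0$, so $s_M$ is the only one. Any other critical point would split $[s_M,s_M+\pi]$ into two intervals shorter than $2.82$. This contradicts Lemma 5(a) for $w=x'$. ∎

***The branch:*** By Lemma 6, every antiperiodic solution of (2) other than $z_0$, with $h\le1/2$, is a time shift of a solution of the following problem. Given $\tau\in(0,\pi)$, set $c=c_2$ on $(0,\tau)$ and $c=c_1$ on $(\tau,\pi)$. Find $\hat h$ and an antiperiodic $C^1$ function $x$ such that
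$$x''+cx'+kx=E,\qquad x(0)=x(\tau)=1.$$

Put $l_1=L$, $l_2=\tau$ and
$$n_j=\frac{\nu_j}{\sin\nu_jl_j},\qquad q_j=\nu_j\cot\nu_jl_j,\qquad \rho_j=e^{\sigma_jl_j}.$$
In zone $j$, a homogeneous solution with end values $w_0,w_1$ has end slopes
$$(\sigma_j-q_j)w_0+\frac{n_j}{\rho_j}w_1\qquad\text{and}\qquad-n_j\rho_jw_0+(\sigma_j+q_j)w_1.$$
Add the particular solutions $\operatorname{Re}(\hat he^{is}/Z_j)$ and match slopes. This gives
$$\operatorname{Re}\begin{pmatrix}\hat hC_1\\ \hat hC_2\end{pmatrix}=(\kappa I-J)\begin{pmatrix}1\\1\end{pmatrix},\qquad 
J=\begin{pmatrix}\kappa/2-q_1-q_2&n_2/\rho_2-n_1\rho_1\\ n_1/\rho_1-n_2\rho_2&\kappa/2+q_1+q_2\end{pmatrix},$$
where
$$C_1=\frac{i-\sigma_2+q_2-n_2e^{i\tau}/\rho_2}{Z_2}+\frac{n_1\rho_1e^{i\tau}+\sigma_1+q_1-i}{Z_1},$$
$$C_2=\frac{n_2\rho_2+(i-\sigma_2-q_2)e^{i\tau}}{Z_2}-\frac{(i-\sigma_1+q_1)e^{i\tau}+n_1/\rho_1}{Z_1}.$$

This real system for $\hat h$ has determinant $Q=\operatorname{Im}(C_1\overline{C_2})$, which never vanishes by Lemma 5(a). So $\hat h(\tau)$ is unique and analytic. The value of $Q$ listed below shows that $Q>0$ throughout. Wherever $h(\tau)\le1/2$, Lemma 6 and Rolle's theorem show that $x$ is a true solution of (2), with $x'(0)>0>x'(\tau)$.

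Let $\mathcal X$ be the space of antiperiodic $w$ for which $\mathcal Lw=S$ is a sinusoid. Matching $w'+cw$ gives
$$\operatorname{Re}(\hat SC_1,\hat SC_2)^{\mathsf T}=-J\,(w(0),w(\tau))^{\mathsf T}.$$
Thus $\mathcal X$ is a plane, and the map $(w(0),w(\tau))\mapsto\hat S$ has determinant $\det J/Q$. Direct expansion gives $\det J=-2n_1n_2D$.

Two elements of $\mathcal X$ are known:

- $x'$, with values $(x'(0),x'(\tau))$ and $\hat S=i\hat h$;
- $\partial_\tau x$, with values $(0,-x'(\tau))$ and $\hat S=d\hat h/d\tau$. This follows by differentiating the matching conditions.

Taking determinants yields
$$\frac{d}{d\tau}\frac{h^2}{2}=\frac{2n_1n_2\,x'(0)\,|x'(\tau)|}{Q}\,D(\tau)\qquad\text{wherever }h\le1/2.\tag{12}$$

***The fold:*** Differentiating (5) twice gives
$$D''=0.9490\cosh\Sigma-0.3274\cos(2.5520-0.4177\tau)+1.2764\cos(2.5520-1.2069\tau).$$
For $\tau\le0.82$ this exceeds $0.948+0.19-1.07>0$. For $\tau\ge0.82$ the last term is nonnegative, so again $D''>0$.

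Moreover, $D(0)=0.437$, $D(1.50946)\approx-9\cdot10^{-6}$ and $D(1.50948)\approx8\cdot10^{-6}$. Hence $D$ has exactly two zeros, $\tau_1<\tau_*$. The values at $\tau_*$ are as follows.

| Quantity | Value | Quantity | Value |
|---|---|---|---|
| $n_1,\ n_2$ | $0.8373,\ 0.7033$ | $C_1$ | $-1.7354-0.0452i$ |
| $q_1,\ q_2$ | $0.2031,\ 0.5822$ | $C_2$ | $-0.1213+1.1612i$ |
| $\rho_1,\ \rho_2$ | $1.4515,\ 0.3244$ | $Q$ | $2.0206$ |
| $\Sigma,\ D'$ | $-0.7532,\ 0.8358$ | $\hat h$ | $-0.45997+0.18570i$ |
| $x_*'(0),\ x_*'(\tau_*)$ | $1.3713,\ -0.5882$ | $Y_*(0)$ | $-1.0239$ |

Define
$$h_c=|\hat h(\tau_*)|\approx0.496040,\qquad f_c=\omega h_c .\tag{13}$$

Suppose that $h(\tau)\le h_c$ for some $\tau\ne\tau_*$. If $\tau\ge\tau_1$, then (12) shows that $h$ decreases strictly as we move from $\tau$ to $\tau_*$. This is a contradiction.

If $\tau<\tau_1$, then (12) gives $h\le h_c$ on all of $(0,\tau]$. The corresponding solutions are uniformly bounded, by the construction of $N(s)$. As $\tau\to0$, a subsequence converges to an antiperiodic solution with $|x|\le1=x(0)$. This requires $h=|Z_1|>h_c$, again a contradiction. The count of fixed points in Proposition 1 follows.

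***Floquet multipliers:*** With $B_j=\left(\begin{smallmatrix}0&1\\-k&-c_j\end{smallmatrix}\right)$, the derivative of $P$ along the branch is $-e^{B_1L}e^{B_2\tau}$. Therefore
$$\det DP=e^{2\Sigma},\qquad\det(I-DP)=2e^{\Sigma}D,\qquad DP(z_*)=\begin{pmatrix}0.596&0.151\\1.002&0.626\end{pmatrix}.$$
This gives the multipliers and the strong stable direction. At $\tau_*$, the critical multiplier $\lambda$ and the amplitude $f=\omega h$ satisfy
$$\lambda_\tau=-\frac{D'}{\sinh|\Sigma|}=-1.0113,\qquad f_\tau=0,\qquad f_{\tau\tau}=\frac{2\omega n_1n_2x_*'(0)|x_*'(\tau_*)|D'}{Qh_c}=0.20993 .$$

Let $\varphi=\arg\hat h$. With the phase of the drive held fixed, the tangent to the branch is $\partial_\tau x-\varphi_\tau x'$. Its values at $0$ and $\tau$ are $-\varphi_\tau x'(0)$ and $-(1+\varphi_\tau)x'(\tau)$, which cannot both vanish. So $\xi_\tau\ne0$ in the coordinates (9).

Since $\lambda_\tau=v_{\xi\xi}\xi_\tau$, we have $v_{\xi\xi}\ne0$, and we scale $\xi$ so that $v_{\xi\xi}=2$. Differentiating $v=0$ twice along the branch gives
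$$\alpha_0=\frac{\lambda_\tau^2}{2f_{\tau\tau}}>0,\qquad C=\frac{\pi^2\sqrt{2f_{\tau\tau}}}{\omega|\lambda_\tau|}\approx23.864 .\tag{14}$$

Finally, the derivative of the peak height in the centre direction is $u(s_M)$, where $u\in\mathcal X$ is nonzero and $\mathcal Lu=0$. The functions $u$ and $x_*'$ span $\mathcal X$. If $u(s_M)=0$, then every element of $\mathcal X$ vanishes at $s_M$.

In that case, take a nonzero element that also vanishes at whichever of $0,\tau_*$ is farther from $s_M$. Its two zeros are between $0.75$ and $1.51$ apart, contradicting Lemma 5(a). This completes the proof of Proposition 1. ∎

### B. The two comparison trajectories

***The point $p$:*** Consider the solution $x_p=x_0-e^{\sigma_1s}\sin\nu_1s$ of the inner linear equation. With $\rho=e^{\sigma_1s}$ and $\chi=0.1790+(1-\nu_1)s$,
$$x_p^2\le A_0^2+\rho(\rho-2A_0\cos\chi).$$
The following bounds hold.

| Range of $s$ | $[-5,\tau_*]$ | $[-9,-5]$ | $[-11.2,-9]$ | $s\le-11.2$ |
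|---|---|---|---|---|
| $\rho\le$ | $1.42$ | $0.32$ | $0.13$ | $0.08$ |
| $\cos\chi\ge$ | $0.72$ | $0$ | $-0.35$ | $-1$ |

In every case $x_p^2\le0.845+0.154<1$. So its state $p=z_0+(\nu_1/k,0)$ at $s=0$ belongs to $\Lambda$. Since $z_0=(-0.9042,0.1636)$ and $z_*=(-1.0239,1)$, we get $p-z_*=(1.261,-0.836)$.

***The trajectory in (7):*** It has $x(0)=2.025$ and $x'(0)=x_*'(0)-1.025c_2=-0.1577$. In the outer zone,
$$x=0.1774\cos s-0.2741\sin s+e^{\sigma_2s}(1.8476\cos\nu_2s+3.7873\sin\nu_2s).$$
This equals $1$ at $s_e=-0.9506$, with slope $2.851$. It exceeds $1$ on $(s_e,0]$ by the maximum principle, because $E-k<0$ and the interval is shorter than $\pi/\nu_2$.

On $[-L,0]$ we have
$$x_*=x_0+e^{\sigma_1s}(0.8364\cos\nu_1s+0.3400\sin\nu_1s),$$
so $x_*(s_e)=-0.349$ and $x_*'(s_e)=1.266$. Hence $(\bar V,\bar u)(s_e)=(-1.360,\ 1.349)$.

Backward from $s_e$ to $-L$, both $\bar u>0$ and $x_*\ge-1$ decrease, so the solution stays in the inner zone. Therefore
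$$\begin{pmatrix}\bar V\\ \bar u\end{pmatrix}(-L)=e^{-0.6816B_1}\begin{pmatrix}-1.360\\1.349\end{pmatrix}=0.8559\begin{pmatrix}0.9984&-0.6473\\0.4608&0.7028\end{pmatrix}\begin{pmatrix}-1.360\\1.349\end{pmatrix}=\begin{pmatrix}-1.910\\0.275\end{pmatrix}.$$
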